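\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\begin{document}

\title{How much Quark-Gluon Plasma can a Proton-Proton collision hold?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Isotropic, high-multiplicity proton-proton ($pp$) events are the favoured
place to look for droplets of quark-gluon plasma (QGP). We show that the
final hadrons of an event limit how much plasma it can have contained. For
boost-invariant evolution with non-negative transverse pressure, we bound a
space-time integral of the pressure by an explicit function of the
transverse energy, the summed transverse momentum, the transverse spherocity
$S_0$ and the longitudinal work. The function is optimal for every value of
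$S_0$, and an evaporating stadium-shaped droplet attains it. When the
longitudinal pressure does not exceed the transverse one and the hadrons are
emitted with axial symmetry, the work can be eliminated in favour of
final-state quantities. No initial profile, formation time, viscosity or
equation of state enters. As consequences, the four-volume of the plasma and
its thermal yields are at most of order $N_{\rm ch}^{4/3}$. The pressure
bound falls as $S_0^{1/4}$ for jetty events and is nearly flat above
$S_0=0.5$.
\end{abstract}
\maketitle

\section{Introduction}

High-multiplicity $pp$ collisions at the LHC show enhanced production of
multi-strange hadrons \cite{ALICE} and a long-range ridge \cite{CMS}. Sahoo
\cite{Sahoo} asked whether these effects come from droplets of QGP. He
proposed to pursue the question with two final-state variables, the
multiplicity and the transverse spherocity \cite{Banfi},
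\begin{equation}
S_0=\frac{\pi^2}{4}\min_{|\vec n|=1}
\left(\frac{\sum_i|\vec p_{Ti}\times\vec n|}{\sum_i p_{Ti}}\right)^{2},
\label{S0}
\end{equation}
which is $0$ for pencil-like events and $1$ for isotropic ones.

The connection between these variables and the plasma has remained
qualitative or tied to a model. Spherocity classes are usually interpreted
with event generators \cite{Review}. Recent analytic work relates $S_0$ to
the flow harmonics \cite{Choudhury}, which are again final-state quantities.
Kinetic-theory criteria for fluid behaviour \cite{Kurkela,Ambrus} need a
collision kernel and an initial profile. Bjorken's argument \cite{Bjorken},
applied to the measured entropy \cite{Hanus}, limits the volume of plasma at
a given time but not its duration. Feinberg's $N_{\rm ch}^{4/3}$ law for
thermal radiation \cite{Feinberg} is a scaling estimate.

Here we derive an inequality. Matter under pressure pushes on its
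surroundings, and the push must appear in the final momenta. Write $e$ for
the energy density, $P_{1,2}$ for the transverse pressures, $R$ for the
initial radius and $E_T$ for the final transverse energy per unit rapidity.
The simplest form of our result is
\begin{equation}
\int\frac{\tau^2\,d\tau\,d^2x}{\sqrt{\tau+R}}\sqrt{eP_1P_2}
\le E_T^{3/2}\sqrt{\frac{\sqrt{S_0}\,(2-\sqrt{S_0})}{2\pi}} .
\label{simple}
\end{equation}
Its hypotheses are given in Secs.~\ref{req} and \ref{budget}, and the
optimal form is found in Sec.~\ref{topology}.

The mathematical tool is Serre's compensated integrability \cite{Serre}. For
a positive semi-definite, divergence-free tensor in $2+1$ dimensions, it
bounds the integral of the square root of the determinant by a constant
times the boundary momentum and the square root of the initial energy. Serre
also treated relativistic gases, and connected such tensors with Minkowski's
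problem for convex bodies \cite{Serre2}. We use his optimal-transport
argument. His estimate does not by itself answer our question, because it
involves the initial energy. Longitudinal work makes that energy
unobservable, and even infinite for ideal Bjorken flow started at $\tau=0$.
What we add is a time weight that removes the initial energy, the exact
optimum at given spherocity, and the resulting limits on the plasma. We know
of no earlier bound on the plasma four-volume in terms of the final state.

\section{Basic Requirements on the Evolution}
\label{req}

We use coordinates $(\tau,\vec x,\eta)$ and assume boost invariance and
symmetry under $\eta\to-\eta$. Extensive quantities are per unit rapidity.
For $a,b\in\{\tau,x,y\}$ put $A^{ab}=\tau T^{ab}$, and let
$P_L=\tau^2T^{\eta\eta}$. Energy-momentum conservation reads
\begin{equation}
\partial_aA^{a\tau}=-P_L,\qquad \partial_aA^{ai}=0 .
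\label{cons}
\end{equation}
We take these equations in integral form. For smooth $\phi(\tau,\vec x)$ and
$0<\tau_1<\tau_2$,
\begin{align}
\int_{\tau_1}^{\tau_2}\!\!d\tau\!\int\! d^2x\,A^{ab}\partial_a\partial_b\phi
&=\Big[\int\! d^2x\,A^{\tau a}\partial_a\phi\Big]_{\tau_1}^{\tau_2}
\nonumber\\
&\quad+\int_{\tau_1}^{\tau_2}\!\!d\tau\!\int\! d^2x\,P_L\,\partial_\tau\phi .
\label{balance}
\end{align}
Shocks and point particles are therefore allowed. If $A$ has a singular
part, $\det A$ refers to its absolutely continuous part. We make three
assumptions.

\begin{enumerate}
\item[(A1)] The matrix $A^{ab}$ is positive semi-definite.
\item[(A2)] The matter lies in $|\vec x|\le R+\tau$, and its transverse
momentum density $A^{\tau i}$ tends weakly to zero as $\tau\to0$.
\item[(A3)] At late times the matter consists of free particles, with
transverse masses $m_{Ti}$ and momenta $\vec p_{Ti}$, of finite total energy.
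\end{enumerate}

In the local rest frame, (A1) says that $e,P_1,P_2\ge0$. Since boosts have
unit determinant, $\det A=\tau^3eP_1P_2$. Any gas of on-shell particles
satisfies (A1), whatever its collisions. So does any viscous fluid whose
total transverse pressures stay non-negative. The sign of $P_L$ is free.
Assumption (A2) allows hard scatterings, which create opposite transverse
momenta at one point.

From the final state we need
\begin{gather}
E_T=\sum_i m_{Ti},\qquad L=\sum_i p_{Ti},\nonumber\\
w=\frac12\min_{\vec n}\sum_i|\vec p_{Ti}\times\vec n|=\frac{L\sqrt{S_0}}{\pi}.
\end{gather}
The sums may be integrals. Clearly $L\le E_T$, and averaging over $\vec n$
gives $\pi w\le L$.

Let $\chi(\tau)$ be smooth and non-decreasing on $[0,\infty)$, with
$0<\chi\le1$ for $\tau>0$. Define the pressure integral and the weighted
longitudinal work,
\begin{equation}
J=\int d\tau\,d^2x\,\sqrt{\chi\det A},\quad
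W=\int d\tau\,d^2x\,\chi P_L^+ ,
\end{equation}
where $P_L^+=\max(P_L,0)$. Two weights will be used, $\chi=1$ and
$\chi_R=\tau/(\tau+R)$. With the second we write $J_R$ and $W_R$. Then $J_R$
is the left side of Eq.~(\ref{simple}).

\section{The Pressure Budget of a Proton-Proton Collision}
\label{budget}

We first bound $J$ using an arbitrary test body. Let
$K\subset[0,H]\times\mathbb{R}^2$ be compact and convex, with volume
$|K|>0$. Suppose that $(k_0,\vec k)\in K$ implies $(k_0',\vec k)\in K$ for
$0\le k_0'\le k_0$. Put
\begin{equation}
C_K=HW+\sum_i\max_{k\in K}\big(m_{Ti}k_0+\vec p_{Ti}\cdot\vec k\big).
\end{equation}

\head{Lemma 1} {\it Under (A1)--(A3),}
\begin{equation}
J\le (C_K/3)^{3/2}\,|K|^{-1/2}.
\label{general}
\end{equation}

\noindent{\it Proof.} Let $\sigma(\tau)=\int_0^\tau\chi$. Take a smooth
convex function $\psi(\sigma,\vec x)$ on $\mathbb{R}^3$ whose gradient lies
in $K$, and put $\phi=\psi(\sigma(\tau),\vec x)$. Then $\nabla\phi\in K$ and
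$0\le\partial_\tau\phi\le\chi H$.

Let $\tau_1\to0$ and $\tau_2\to\infty$ in Eq.~(\ref{balance}). At $\tau_1$
the energy term has a favourable sign, and the momentum term vanishes by
(A2). This is how the initial energy drops out. At $\tau_2$ a particle of
rapidity $y$ carries the flux $(m_T\cosh(y-\eta),\vec p_T)$, which tends to
$(m_T,\vec p_T)$. The last term is at most $HW$. Hence the right side is at
most $C_K$ in the limit.

With $D={\rm diag}(\chi,1,1)$, the Hessian of $\phi$ is $D(\nabla^2\psi)D$
plus the non-negative term $\chi'\partial_\sigma\psi$ in the $\tau\tau$
entry. Setting $B=\chi^{-1}DAD$, we obtain
\begin{equation}
\int d\sigma\,d^2x\;{\rm tr}\,(B\,\nabla^2\psi)\le C_K .
\label{trace}
\end{equation}
Also $\det B=\chi^{-1}\det A$, so $J=\int d\sigma\,d^2x\sqrt{\det B}$.

Equation~(\ref{trace}) extends to every convex $\psi$ with gradient in $K$,
if $\nabla^2\psi$ denotes the Hessian that exists almost everywhere. Indeed,
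mollification preserves convexity and keeps the gradient in $K$. The
mollified Hessians converge almost everywhere, so Fatou's lemma applies.

Now take a bounded, compactly supported function $f$ with
$0\le f\le\sqrt{\det B}$ and $M=\int f>0$. (If there is none, $J=0$.) By the
theorems of Brenier and McCann \cite{Brenier,McCann}, there is a convex
$\psi$ whose gradient carries the density $f/M$ to the uniform probability
density on $K$, and
\[
\det\nabla^2\psi=|K|f/M\quad\text{a.e.\ where } f>0 .
\]
As $K$ is convex, $\psi$ can be chosen on all of $\mathbb{R}^3$ with
gradient in $K$. The arithmetic-geometric mean inequality gives
\[
{\rm tr}(B\nabla^2\psi)\ge3(\det B\,\det\nabla^2\psi)^{1/3}
\ge3f\,(|K|/M)^{1/3}.
\]
Therefore $3M^{2/3}|K|^{1/3}\le C_K$. Letting $f$ increase to
$\sqrt{\det B}$ proves the claim. $\square$

\medskip
The only unobserved quantity in $C_K$ is the work. With the weight $\chi_R$
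it can be controlled by a standard virial multiplier of Morawetz type
\cite{Morawetz}. We need two more conditions for this.

\begin{enumerate}
\item[(B1)] While the matter interacts, $P_L\le\kappa\min(P_1,P_2)$ for some
$\kappa\ge1$.
\item[(B2)] Hadrons leave the interacting matter in local cells and then
move freely. In the frame $y=\eta$ of each cell, their momentum distribution
is symmetric about some axis in the transverse plane.
\end{enumerate}

An ideal fluid has $\kappa=1$, as does the usual pre-equilibrium stage with
$P_L<P_{1,2}$. Condition (B2) holds, for example, for thermal emission from
a surface of constant $\tau$ with any transverse flow.

\head{Lemma 2} {\it Under (A1)--(A3), (B1) and (B2), $W_R\le\kappa L$.}

\medskip
\noindent{\it Proof.} Use $\phi=\sqrt{|\vec x|^2+\delta^2}$ in
Eq.~(\ref{balance}). Since $|\nabla\phi|\le1$,
\begin{equation}
\int d\tau\,d^2x\,A^{ij}\partial_i\partial_j\phi\le L .
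\label{virial}
\end{equation}
Interacting matter has $T^{ij}\ge\min(P_1,P_2)\,\delta^{ij}$ as matrices,
whatever its flow velocity. Moreover $\phi$ is convex, with Laplacian at
least $1/\phi\ge1/(\tau+R+\delta)$. So this matter contributes at least
$\kappa^{-1}\int d\tau\,d^2x\,\tau P_L^+/(\tau+R+\delta)$.

A free hadron contributes the change of $\vec p_T\cdot\nabla\phi$ along its
path. For emission at $\vec x_0$ this is
$p_T-\vec p_T\cdot\nabla\phi(\vec x_0)$. Its total longitudinal work is
$E-m_T$, where $E$ is its energy in the frame of the cell.

Let $p_\parallel$ be the component along the symmetry axis and $p_b$ the
other transverse component. Sum over one cell, and exchange $p_z$ with $p_b$
by symmetry:
\begin{align*}
\sum(E-m_T)&=\sum\Big(E-\sqrt{E^2-p_b^2}\Big)\\
&\le\sum\big(p_T-|p_\parallel|\big)\\
&\le\sum\big(p_T-\vec p_T\cdot\nabla\phi(\vec x_0)\big).
\end{align*}
The first inequality holds because $\sqrt{u^2+p_b^2}-u$ decreases with $u$
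and $E^2-p_b^2\ge p_\parallel^2$. The second uses $\sum p_b=0$. So the free
hadrons contribute at least their work to Eq.~(\ref{virial}). Add the two
parts and let $\delta\to0$. $\square$

\section{Event Topology and the Optimal Bound}
\label{topology}

We now choose the test body to fit the spherocity. Put $\cE=E_T+W$,
$q=L/\cE$ and $\xi=\pi w/L=\sqrt{S_0}$. Let $z\in[0,1)$ be the larger root of
\begin{equation}
z^2+q(1-\xi)z+q-1=0,
\label{root}
\end{equation}
and define
\begin{align}
G(q,\xi)&=b\,\sqrt{\frac{\xi}{\pi(1-z^2)}},\nonumber\\
b&=\frac{(1-\xi)(1+z)}{2}+\frac{\xi(1+z+z^2)}{3(1+z)} .
\label{G}
\end{align}

\head{Theorem 1} {\it Under (A1)--(A3),
\begin{align}
J&\le J_*\equiv L^{3/2}\,G(q,\xi),\label{main}\\
J&\le J_\circ\equiv L\sqrt{\frac{\cE\,\xi(2-\xi)}{4\pi}} .\label{cyl}
\end{align}
Both remain true if $\cE,L,w$ are replaced by upper bounds that satisfy
$0<\pi w\le L\le\cE$. In particular, $S_0=0$ forces $J=0$.}

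\medskip
\noindent{\it Proof.} Put
\begin{gather*}
r_1=\sqrt{\frac{w}{1-z^2}},\qquad r_0=zr_1,\\
H=r_1-r_0,\qquad \ell=\frac{L-\pi w}{2H}.
\end{gather*}
Let $I$ be a segment of length $\ell$, centred at the origin and
perpendicular to the axis $\vec n$ that minimizes Eq.~(\ref{S0}). The points
within distance $r$ of $I$ form a stadium of area $a(r)=2\ell r+\pi r^2$.
The definitions and Eq.~(\ref{root}) give
\begin{gather}
r_1^2-r_0^2=w,\qquad a(r_1)-a(r_0)=L,\nonumber\\
a(r_1)=L\,\frac{1+(1-\xi)z}{1-z^2}=\cE .
\label{match}
\end{gather}
Take
\[
K=\{0\le k_0\le H,\ {\rm dist}(\vec k,I)\le r_1-k_0\}.
\]
Its volume is
\[
|K|=\int_{r_0}^{r_1}\!a(r)\,dr=\ell w+\frac{\pi}{3}(r_1^3-r_0^3)=L^{3/2}G .
\]
Because $m_T\ge p_T$, the maximum in $C_K$ is reached at $k_0=H$. It equals
$m_TH+p_Tr_0+\frac12\ell\,|\vec p_T\times\vec n|$. Thus
\begin{align*}
C_K&\le\cE H+Lr_0+\ell w\\
&=r_1a(r_1)-r_0a(r_0)+\ell w=3|K| ,
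\end{align*}
and Lemma 1 gives $J\le|K|$. This is Eq.~(\ref{main}).

For Eq.~(\ref{cyl}), use a cylinder whose base is the stadium of radius
$w/2$ and perimeter $L$, oriented as before. The base has area
\[
\cA=\frac{wL}{2}-\frac{\pi w^2}{4}=\frac{L^2\xi(2-\xi)}{4\pi}.
\]
For height $H$ the same computation gives $C_K\le\cE H+2\cA$. The choice
$H=\cA/\cE$ yields $J\le\sqrt{\cE\cA}$. Both arguments used only upper
bounds on $\cE$, $L$ and $w$. The case $S_0=0$ follows by letting $w\to0$.
$\square$

\medskip
The stadium is the classical figure of largest area at given width and
perimeter \cite{Scott}. Here $w$ and $L$ play those two roles, which is why
spherocity is the event shape that appears.

Combining Theorem 1 with Lemma 2 leaves only final-state quantities on the
right side.

\head{Corollary} {\it Under (A1)--(A3), (B1) and (B2), $J_R$ obeys
Eqs.~(\ref{main}) and (\ref{cyl}) with $\cE=E_T+\kappa L$. For $\kappa=1$,
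using $L\le E_T$, we get Eq.~(\ref{simple}) and}
\begin{equation}
J_R\le G\big(\tfrac12,\sqrt{S_0}\big)E_T^{3/2}
\le\frac{2^{3/2}-1}{3\sqrt\pi}\,E_T^{3/2}.
\label{final}
\end{equation}

The last inequality follows from $J_*$ being non-decreasing in $w$. That in
turn follows from Theorem 1 and the attainment statement below, which also
shows that $G$ cannot be lowered anywhere. The extremal flows resemble Van
Hove's evaporating plasma droplets \cite{VanHove}.

\head{Theorem 2} {\it Fix $E_T\ge L>0$ and $0<S_0\le1$, and evaluate $J_*$
at $\cE=E_T$.

(a) For $\chi=1$, the values of $J$ taken by evolutions with $P_L=0$ and
these $E_T,L,S_0$ fill exactly the interval $[0,J_*]$.

(b) For every $R>0$ there are ideal-fluid droplets, satisfying (A1)--(A3),
(B1) with $\kappa=1$ and (B2), whose final states tend to the given one
while $W_R\to0$ and $J_R\to J_*$.}

\medskip
\noindent{\it Proof.} Use $I,r_0,r_1,H$ from the previous proof. Choose
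$0<c\le\frac12$ and $\lambda\in\{0,c\}$, and put $t=H/c$. For $0<\tau<t$
fill the shrinking stadium ${\rm dist}(\vec x,I)<r_1-c\tau$ with
\begin{equation}
A=(\tau/t)^{-\lambda}\,{\rm diag}(1,c,c),\qquad P_L=\lambda A^{\tau\tau}/\tau .
\end{equation}
This solves Eq.~(\ref{cons}). For $\lambda=c$ it is ideal Bjorken flow with
$P=ce$. The rescaling $(\tau,\vec x)\to(\tau,\vec x)/\mu$, $A\to\mu^2A$
restores units and fits the droplet inside any given radius. It leaves the
final momenta and $\int\sqrt{\det A}$ unchanged.

Let $\vec\nu$ be the outward normal of the stadium. The flux through the
moving boundary, per unit length and time, is
$A\cdot(c,\vec\nu)=cA^{\tau\tau}(1,\vec\nu)$. This vector is null. Massless
particles with $y=\eta$, moving along $\vec\nu$, carry it away without
crossing one another. At $\tau=t$ let the remaining matter become particles
at rest. Equation~(\ref{cons}) then holds everywhere, and $\det A=0$ outside
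the droplet.

Take $\lambda=0$. The perimeter of the stadium is $a'(r)$, so the emitted
scalar momentum is $a(r_1)-a(r_0)=L$. The total energy is $a(r_1)=E_T$. For
a unit vector $\vec n'$,
\[
\oint|\vec\nu\times\vec n'|\,ds=4r+2\ell\,|\vec n'\times\vec n| .
\]
Integrating over $r$ and minimizing gives $2(r_1^2-r_0^2)=2w$, so the
spherocity is $S_0$. Finally $J=\int_0^tc\,a(r_1-c\tau)\,d\tau=J_*$.

Now multiply this solution by $\theta\in[0,1]$. Emit the remaining fraction
$1-\theta$ of every final momentum freely from one distant point at
$\tau=0$, with $y=\eta$. The final state is unchanged and
$J=\theta^{3/2}J_*$. With Theorem 1, this proves (a).

For (b), take $\lambda=c\to0$ and write $u=\tau/t$. The radius $r_1-Hu$ does
not depend on $c$, while $u^{-c}\to1$ and $\chi_R(tu)\to1$. Dominated
convergence gives the limits of the final state and of $J_R$. The work
satisfies
\[
W_R\le c\,a(r_1)\int_0^1\frac{u^{-c}\,du}{u+R/t}=O\big(c\ln(1/c)\big).
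\qquad\square
\]

Applying Eq.~(\ref{cyl}) to the extremal flow gives $J_*\le J_\circ$. In the
other direction, put $v=1-\xi$. Then
$b\ge\frac13[1+\frac12v(1+z)]$, and Eq.~(\ref{root}) gives
\[
\frac{J_*}{J_\circ}=\frac{2b}{\sqrt{(1+vz)(1+v)}}\ge\frac23 .
\]
Eliminating the work raises $\cE$ by at most a factor $2$ when $\kappa=1$.
So the Corollary with $\cE=E_T+L$ is within a factor $3/\sqrt2\approx2.1$ of
the best possible bound, for every final state.

\section{Some Consequences for Proton-Proton Physics}

Let $\bar J$ denote any of the above bounds on $J_R$. Write
$g=\sqrt{eP_1P_2}$ and $\omega(\tau)=\tau/\sqrt{\tau+R}$, so that
$J_R=\int d\tau\,d^2x\,\omega\,\tau g$. Note that $\omega$ is increasing.

\begin{enumerate}
\item {\it Four-volume.} Call plasma the matter with $e\ge e_c$ and
$P_{1,2}\ge P_c$, and put $g_c=\sqrt{e_c}\,P_c$. Let $\Omega(\tau)$ be $\tau$
times its transverse area. Its four-volume is $V=\int\Omega\,d\tau$, and
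$g_c\int\omega\,\Omega\,d\tau\le\bar J$.

Suppose $\Omega\le m(\tau)$, and define $t$ by $g_c\int_0^t\omega m=\bar J$.
Since $\omega$ increases,
\[
\omega(t)\Big(V-\int_0^tm\Big)\le\int_0^\infty\!\omega\,\Omega-\int_0^t\omega m\le0 .
\]
Causality gives $m=\pi\tau(\tau+R)^2$, with $\omega m\ge\pi\tau^{7/2}$. Hence
\begin{equation}
V\le\frac{\pi}{4}t_1^2\Big(t_1+\frac{3R}{2}\Big)^2,\quad
t_1=\Big(\frac{9\bar J}{2\pi g_c}\Big)^{2/9}.
\end{equation}
If the plasma has entropy density at least $s_c$, the second law gives
$m=\cS/s_c$, where $\cS$ is the final entropy. With
$\omega\ge\sqrt{\tau-R}$ for $\tau\ge R$, we find
\begin{equation}
V\le\frac{\cS}{s_c}\left[R+\Big(\frac{3s_c\bar J}{2g_c\cS}\Big)^{2/3}\right].
\label{V}
\end{equation}
At fixed $R$ and fixed energy and entropy per particle,
$\bar J\propto N_{\rm ch}^{3/2}$. Both bounds then grow as
$N_{\rm ch}^{4/3}$.

\item {\it Thermal yields.} Let a process occur in the plasma at a rate $F$
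per unit four-volume, with $F\le\alpha s^{2/3}g^{1/3}$ and $F\le\beta g$.
Here $s$ is the entropy density. Near equilibrium and above $T_c$ one has
$s\sim T^3$ and $g\sim T^6$, so any rate bounded by a multiple of $T^4$
qualifies.

Use the first inequality before a time $t$ and the second after it.
H\"older's inequality, first in $\vec x$ and then in $\tau$, bounds the early
yield by $\alpha(\cS^2\bar J)^{1/3}(\int_0^t\omega^{-1/2})^{2/3}$. The late
yield is at most $\beta\bar J/\omega(t)$. So for every $t>0$ the total obeys
\begin{align}
N_F&\le\alpha\,(4\cS^2\bar J\,t)^{1/3}(t+R)^{1/6}\nonumber\\
&\quad+\beta\bar J\,(t+R)^{1/2}/t .
\end{align}
The choice $t\propto N_{\rm ch}^{1/3}$ gives $N_F=O(N_{\rm ch}^{4/3})$.
Feinberg's power is thus an upper envelope for all initial geometries.
Steeper growth, as found in simulations over a finite multiplicity range
\cite{Shen}, cannot continue indefinitely for such rates.

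\item {\it Spherocity selection.} Equation~(\ref{G}) gives
$G\propto S_0^{1/4}$ as $S_0\to0$, so the second term of Eq.~(\ref{V}) falls
as $S_0^{1/6}$. At the other end the bound saturates. Table~\ref{tab} shows
that it rises by less than $5\%$ between $S_0=0.5$ and $S_0=1$. Tighter
isotropy cuts make almost no further room for plasma.

\begin{table}[h]
\caption{Equations~(\ref{final}) and (\ref{V}) for $\cS=136$, the value for
high-multiplicity $pp$ events in Ref.~\cite{Hanus}. The other inputs are
illustrative: $E_T=24$ GeV, $R=1.5$ fm, $e_c=1$ GeV/fm$^3$, $P_c=0.2\,e_c$
and $s_c=6.5$ fm$^{-3}$.}
\label{tab}
\begin{tabular}{lcccc}
\hline
$S_0$ & 0.01 & 0.1 & 0.5 & 1\\
\hline
$G(\frac12,\sqrt{S_0})$ & 0.150 & 0.251 & 0.329 & 0.344\\
$\bar J$ (GeV$^{3/2}$) & 17.7 & 29.6 & 38.7 & 40.4\\
bound on $V$ (fm$^4$) & 103 & 132 & 152 & 156\\
\hline
\end{tabular}
\end{table}

\item {\it What the final state cannot decide.} By Theorem 2(a), the same
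$E_T$, $L$ and $S_0$ are compatible with the largest allowed $J$ and with
$J=0$. These variables can limit a droplet, but without dynamical input they
cannot establish one. Nor does Table~\ref{tab} exclude droplets at present
multiplicities. A cylinder of radius $1.5$ fm that lasts until $2$ fm/$c$
has $V\approx14$ fm$^4$. We claim optimality for the bound on $J$, not for
the derived bounds on $V$ and $N_F$.

\item {\it Range of validity.} The sums include neutral particles, and $S_0$
is $p_T$-weighted. The bounds apply to each classical event. They also apply
to an ensemble-averaged $T^{\mu\nu}$, in which case $S_0$ belongs to the
averaged momentum distribution.

Without boost invariance, Eq.~(\ref{cons}) still holds after integration
over all $\eta$, provided nothing enters through the light cone. Theorem 1
then holds for the integrated tensor, with sums over the whole event.

Transverse string tension can violate (A1), and a finite rapidity window can
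exchange momentum with its surroundings. If these effects are written as a
source $Q^b$ in Eq.~(\ref{cons}), Lemma 1 holds with
$\int d\tau\,d^2x\,\max_{k\in K}(-Q^bk_b)$ added to $C_K$. We have not
estimated this term for LHC events.
\end{enumerate}

\section{Summary}

Energy-momentum conservation and non-negative transverse pressure limit how
much plasma a $pp$ event can have contained. We have found the exact maximum
of the pressure integral in terms of the transverse energy, the summed
transverse momentum and the spherocity, together with a flow that attains
it. With two further conditions the longitudinal work drops out. The plasma
four-volume and the thermal yields are then bounded by final-state
quantities and the initial radius, and the bounds grow as
$N_{\rm ch}^{4/3}$. This gives a quantitative basis for searching among
high-multiplicity, non-jetty events. Whether QCD fills any part of the
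allowed range remains a question for dynamical calculations and for
measurements of thermal radiation.

\begin{thebibliography}{99}
\bibitem{ALICE} ALICE Collaboration, Nature Phys. {\bf 13}, 535 (2017).
\bibitem{CMS} CMS Collaboration, JHEP {\bf 09}, 091 (2010).
\bibitem{Sahoo} R. Sahoo, arXiv:2001.00147.
\bibitem{Banfi} A. Banfi, G. P. Salam and G. Zanderighi, JHEP {\bf 06}, 038
(2010).
\bibitem{Review} S. Prasad {\it et al.}, arXiv:2506.03782.
\bibitem{Choudhury} S. Choudhury and E. Nandy, arXiv:2607.21161.
\bibitem{Kurkela} A. Kurkela, U. A. Wiedemann and B. Wu, arXiv:1805.04081.
\bibitem{Ambrus} V. E. Ambru\c{s}, S. Schlichting and C. Werthmann, Phys.
Rev. Lett. {\bf 130}, 152301 (2023).
\bibitem{Bjorken} J. D. Bjorken, Phys. Rev. D {\bf 27}, 140 (1983).
\bibitem{Hanus} P. Hanus, A. Mazeliauskas and K. Reygers, Phys. Rev. C
{\bf 100}, 064903 (2019).
\bibitem{Feinberg} E. L. Feinberg, Nuovo Cim. A {\bf 34}, 391 (1976).
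\bibitem{Serre} D. Serre, Ann. Inst. H. Poincar\'e C {\bf 35}, 1209 (2018),
arXiv:1705.00331.
\bibitem{Serre2} D. Serre, arXiv:1803.02641; arXiv:2002.09157.
\bibitem{Brenier} Y. Brenier, Commun. Pure Appl. Math. {\bf 44}, 375 (1991).
\bibitem{McCann} R. J. McCann, Adv. Math. {\bf 128}, 153 (1997).
\bibitem{Morawetz} C. S. Morawetz, Proc. R. Soc. Lond. A {\bf 306}, 291
(1968).
\bibitem{Scott} P. R. Scott and P. W. Awyong, J. Inequal. Pure Appl. Math.
{\bf 1}, Art. 6 (2000).
\bibitem{VanHove} L. Van Hove, Z. Phys. C {\bf 21}, 93 (1983).
\bibitem{Shen} C. Shen {\it et al.}, arXiv:1609.02590.
\end{thebibliography}

\end{document}
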